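# Source Coding with Nondegraded Side Information: The Vector Gaussian Heegard–Berger and Gray–Wyner Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossy compression of a Gaussian vector source is studied when each decoder has its own linear Gaussian observation of the source and its own constraint on the error covariance. No ordering of the observations is assumed. The rate formula known for degraded side information is shown to remain a converse without degradedness, for any number of decoders. The proof is a Sato-type argument in which the least favorable side information is constructed from optimality conditions. For two decoders and one message, the bound equals the Wyner–Ziv rate of one decoder plus the secrecy rate of an associated multi-antenna wiretap channel.

For two decoders the bound is attained at high resolution. Whenever their side information leaves different conditional entropies, the complete rate region of the Gray–Wyner network with side information is determined for all distortion matrices below an explicit threshold. This includes the Heegard–Berger problem and successive refinement in either order.

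For every source and all distortions, a closed-form expression gives the two-decoder region to within half a bit per source dimension per decoder. The gap vanishes with the distortions.

## I. Introduction

Side information at a decoder reduces the rate needed to describe a source, even when the encoder cannot see it [1]. In a network, however, one description must usually serve decoders that know different things. In this work, we develop the limits of such systems for Gaussian vector sources.

The basic model is due to Heegard and Berger [2]. One message is sent to several decoders, each with its own side information and fidelity requirement. Additional private messages lead to successive refinement [3], [4], side-information scalable coding [5], and the Gray–Wyner network with side information [6]–[8]. The Heegard–Berger problem is solved when the side information is degraded. The nondegraded case is a long-standing problem, as discussed in [9], and exact results have required special structure. Examples are products of degraded sources [10], and a decoder that reproduces a function of the source losslessly [8], [9].

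Scalar Gaussian observations are always degraded, but vector observations typically are not. For degraded vector observations, Xu, Guang, Lu and Chen [11] determined the successive refinement region. For nondegraded observations, the closest work is that of Unal and Wagner [12]. They give four lower bounds for the one-message, two-decoder problem and solve three classes of instances:

- covariance constraints that are multiples of the identity;
- sufficiently small trace constraints;
- componentwise constraints, when the two conditional precision matrices differ by a diagonal matrix.

Each class is reduced to a parallel structure. To the best of our knowledge, nondegraded side information with general covariance constraints has remained unsolved, even at high resolution.

A similar obstacle arose for the multi-antenna wiretap channel. There, Khisti and Wornell [13] (see also [14]) use Sato's argument [15] to pass to a fictitious degraded channel, and choose the least favorable one. The optimality conditions then show that the added observation is useless along the directions that carry the signal, so the bound is tight. We carry this idea over to source coding. Each decoder receives an extra observation, chosen so that it is useless along the directions its own layer describes.

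Several ingredients are borrowed. Building an enhanced observation from Lagrange multipliers goes back to [16], [17], and Ekrem and Ulukus [18] used enhancement to find the minimum leakage in secure vector Gaussian source coding. Enhancing the side information and tightening the distortion constraint accordingly is from [12]. For two decoders and one message, our bound is in substance their enhanced-enhancement bound. Lemma 3 below is a conditional form of the extremal inequality of Liu and Viswanath [19]; related forms and estimation-theoretic proofs appear in [11], [20], [21]. What is new is the choice of enhancement that matches the achievable rate for arbitrary matrices, its extension to weighted rates and any number of decoders, and the resulting rate regions.

The paper is organized as follows. Sections II and III give the notation and the model, and Section IV states the results. Section V develops the converse, Section VI the high-resolution regime, and Section VII the closed-form approximation. Section VIII concludes.

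## II. Notation

Vectors are real and logarithms are natural. We write $|A|$ for the determinant, $\|A\|$ for the spectral norm, $\preceq$ for the semidefinite order, and $\log^+a=\max(\log a,0)$. For $P,P'\succ0$, the eigenvalues of $P'^{-1}P$ are denoted $\gamma_j(P,P')$.

For $A\succ0$ and symmetric $T$ with $A+T\succ0$, let
$$\ell(A,T)=\tfrac12\log\frac{|A+T|}{|A|}.$$
The gradient in $T$ is $\frac12(A+T)^{-1}$. Hence, for $A\preceq A'$ and $T\preceq T'$,
$$\ell(A,T')-\ell(A,T)\ \ge\ \ell(A',T')-\ell(A',T)\ \ge\ 0. \tag{1}$$

## III. Source and System Model

The source $x(t)\in\mathbb R^d$, $t=1,\dots,n$, is i.i.d. $\mathcal N(0,K)$ with $K\succ0$. Decoder $k$ observes
$$y_k(t)=H_kx(t)+z_k(t),\qquad k=1,\dots,L,$$
where $H_k$ is arbitrary and $z_k(t)$ is i.i.d. $\mathcal N(0,I)$, independent of the source. Its conditional precision and covariance are
$$A_k=K^{-1}+H_k^{\mathsf T}H_k,\qquad \Sigma_k=A_k^{-1}.$$
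It has a target error covariance $D_k$ with $0\prec D_k\preceq\Sigma_k$. We set
$$B_k=D_k^{-1}-A_k\succeq0,\qquad w_k=\ell(A_k,B_k).$$
Thus $B_k$ is the precision that decoder $k$ must gain, and $w_k$ is its Wyner–Ziv rate.

The encoder sees only $x^n$ and produces finite-valued messages. We consider two networks.

- In the *multistage network* there are messages $m_1,\dots,m_L$, and decoder $k$ receives $m_1,\dots,m_k$.
- In the *Gray–Wyner network*, $L=2$, there are messages $m_0,m_1,m_2$, and decoder $k$ receives $m_0$ and $m_k$.

Nonnegative rates $(R_j)$ are achievable if, for every $\eta>0$, some block code has message rates at most $R_j+\eta$ and
$$\frac1n\sum_{t=1}^n \mathbb E\big[(x(t)-\hat x_k(t))(x(t)-\hat x_k(t))^{\mathsf T}\big]\preceq D_k+\eta I\quad\text{for all }k.$$
The Heegard–Berger function $R_{\rm HB}$ is the least $R_0$ for which $(R_0,0,0)$ is achievable in the Gray–Wyner network. The slices $R_1=0$ and $R_2=0$ are the two orders of successive refinement.

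### A. Gaussian Test Channels

We use the following coding theorem. The extension from finite alphabets to Gaussian sources is the usual quantization argument [22]; see also [12].

**Fact 1** ([2] for one message, [7] for three). *Let $(u_0,u_1,u_2)\leftrightarrow x\leftrightarrow(y_1,y_2)$ be a Markov chain, with $\mathbb E\,\mathrm{cov}(x|u_0,u_k,y_k)\preceq D_k$ for $k=1,2$. Nonnegative rates are achievable in the Gray–Wyner network if*
$$R_0+R_k\ge I(x;u_0,u_k|y_k),\qquad k=1,2,$$
$$R_0+R_1+R_2\ge\max_kI(x;u_0|y_k)+\sum_{k=1}^2I(x;u_k|u_0,y_k).$$

Choose matrices with $0\preceq T_c\preceq T_k$ and $T_k\succeq B_k$. Let $u_0$ and $u_k$ be $T_c^{1/2}x$ and $(T_k-T_c)^{1/2}x$ plus independent standard Gaussian noises. The conditions become
$$R_0+R_k\ge\ell(A_k,T_k),\qquad R_0+R_1+R_2\ge\max(r_1,r_2), \tag{2}$$
where
$$\begin{aligned}r_1&=\ell(A_1,T_1)+\ell(A_2,T_2)-\ell(A_2,T_c),\\ r_2&=\ell(A_1,T_1)+\ell(A_2,T_2)-\ell(A_1,T_c).\end{aligned}\tag{3}$$
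Including a time-sharing variable in $u_0$ allows the right-hand sides of (2) to be averaged over finitely many choices.

### B. Joint Diagonalization

For $P,P'\succ0$, write $P=\Omega G\Omega^{\mathsf T}$ and $P'=\Omega\Omega^{\mathsf T}$ with $G=\operatorname{diag}(\gamma_j(P,P'))$. Using entrywise minima and maxima, define
$$P\wedge P'=\Omega\min(G,I)\Omega^{\mathsf T},\qquad P\vee P'=\Omega\max(G,I)\Omega^{\mathsf T}.$$
Then
$$P\wedge P'\preceq P,P',\qquad (P\wedge P')^{-1}\preceq P^{-1}+P'^{-1}, \tag{4}$$
$$|P\wedge P'|\,|P\vee P'|=|P|\,|P'|, \tag{5}$$
$$N\succeq P,P'\ \Longrightarrow\ |N|\ge|P\vee P'|. \tag{6}$$
The first two are scalar statements in coordinates where $\Omega=I$. For (6), in the same coordinates the $j$th diagonal entry of $N^{-1}$ is at most $\min(1/\gamma_j,1)$, and Hadamard's inequality applies.

## IV. Summary of Main Results

### A. A Converse Without Degradedness

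Let $\mathcal T$ be the set of chains $0=T_0\preceq T_1\preceq\dots\preceq T_L$ with $T_k\succeq B_k$. For weights $\nu_1\ge\dots\ge\nu_L>0$, define
$$\Phi(\nu)=\min_{\mathcal T}\ \sum_{k=1}^L\nu_k\big[\ell(A_k,T_k)-\ell(A_k,T_{k-1})\big]. \tag{7}$$

**Theorem 1.** *For arbitrary $H_1,\dots,H_L$, every achievable rate tuple of the multistage network satisfies*
$$\sum_{k=1}^L\nu_kR_k\ge\Phi(\nu).$$

The objective in (7) charges layer $k$ only for what decoder $k$ needs. This is the correct charge in the degraded case $A_1\preceq\dots\preceq A_L$, which is the setting of [11]. Theorem 1 says that it can never be undercut. In particular, a single message for $L$ decoders needs rate at least $\Phi(1,\dots,1)$, under every ordering of the decoders.

For two decoders, this last bound has a second form.

**Theorem 2.** *For $L=2$, we have $\Phi(1,1)=w_1+C$, where*
$$C=\max_{0\preceq S\preceq\Sigma_1,\ S\preceq\Sigma_2}\ \frac12\log\frac{|I+SB_2|}{|I+SB_1|}. \tag{8}$$

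The objective in (8) is the secrecy rate of a multi-antenna wiretap channel with input covariance $S$. The intended receiver has gain $B_2^{1/2}$ and the eavesdropper has gain $B_1^{1/2}$. The two demands thus play the role of channels, and the two conditional covariances play the role of power constraints. The optimal $S$ is the conditional covariance left by the least favorable observation that is at least as informative as both $y_1$ and $y_2$.

### B. Exact Rate Regions

Let $\mathcal R^*$ be the set of nonnegative triples such that
$$R_0+R_2\ge w_2,\qquad (1+\mu)(R_0+R_1)+R_2\ge\Phi(1+\mu,1)\quad\text{for all }\mu\ge0.$$
We say that decoder 1 is the *bottleneck beyond* $\bar T$ if $\bar T\succeq0$ and
$$\sum_{j=1}^d\log^+\gamma_j(A_2+\bar T,\ A_1+\bar T)\ \le\ \log\frac{|\Sigma_1|}{|\Sigma_2|}. \tag{9}$$

**Theorem 3.** *Every achievable triple of the Gray–Wyner network lies in $\mathcal R^*$. Moreover:*

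*(a) If decoder 1 is the bottleneck beyond $B_1$, then every triple in $\mathcal R^*$ with $R_1=0$ is achievable, and*
$$R_{\rm HB}=w_1+C.$$

*(b) If decoder 1 is the bottleneck beyond*
$$\bar T=\big((A_2+B_1)^{-1}+D_2\big)^{-1}-A_2, \tag{10}$$
*then the rate region is $\mathcal R^*$.*

The left side of (9) vanishes as $\bar T$ grows, which yields the high-resolution solution.

**Corollary 1.** *Suppose $|\Sigma_1|\ne|\Sigma_2|$, and label the decoders so that $\beta=\log(|\Sigma_1|/|\Sigma_2|)>0$. Put*
$$a=\max(\|A_1\|,\|A_2\|),\qquad \delta=\frac1{a(3+2d/\beta)}.$$
*If $D_1\preceq\delta I$, the conclusions of Theorem 3(a) hold for every $D_2$. If also $D_2\preceq\delta I$, the rate region is $\mathcal R^*$.*

Three remarks help to interpret these results.

First, the matrices need not commute, and the only sources excluded from Corollary 1 are those with $h(x|y_1)=h(x|y_2)$. The results complement those of [12], which allow this tie but restrict the form of the constraints.

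Second, condition (9) is often much milder than the threshold $\delta$. It always holds if $A_1\preceq A_2$. For a nondegraded example, take $A_1=I$ and $A_2=\operatorname{diag}(4,\frac12)$. With $\bar T=B_1$, the left side of (9) is at most $\log(1+3[D_1]_{11})$ and the right side is $\log2$. So Theorem 3(a) applies whenever $[D_1]_{11}\le\frac13$, regardless of $D_2$ and the other entries of $D_1$.

Third, $C=0$ if and only if $B_2\preceq B_1$, as one sees by taking $S$ small and of rank one in (8). Under Theorem 3(a), this is exactly the condition for the second decoder to be served at no additional rate.

### C. Approximation at All Distortions

Define
$$g_k=\tfrac12\log|I+D_kA_k|\le\tfrac d2\log2,$$
$$s_1=w_1+\tfrac12\sum_{j=1}^d\log^+\gamma_j(D_1,D_2)-\tfrac12\log|I+D_1A_2|,$$
and define $s_2$ by exchanging the indices.

**Theorem 4.** *For every source and all $D_1,D_2$, each achievable triple of the Gray–Wyner network satisfies*
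$$R_0+R_1\ge w_1,\qquad R_0+R_2\ge w_2,\qquad R_0+R_1+R_2\ge\max(s_1,s_2). \tag{11}$$
*Conversely, if a nonnegative triple satisfies (11), then $(R_0,R_1+g_1,R_2+g_2)$ and $(R_0+g_1+g_2,R_1,R_2)$ are achievable.*

In particular, $R_{\rm HB}$ exceeds $\max(w_1,w_2,s_1,s_2)$ by at most one bit per dimension. Since $g_k\le\frac12\operatorname{tr}(D_kA_k)$, the gap vanishes at high resolution even when $|\Sigma_1|=|\Sigma_2|$.

## V. Converse Analysis

The proof of Theorem 1 has three steps. We first describe how a code responds to changes in the side information. We then construct the least favorable side information from the optimality conditions of (7). Finally, we evaluate the resulting bound.

### A. Changing the Side Information

For $A\succeq K^{-1}$, let $y_A=Hx+z$ be any observation with standard Gaussian noise and $K^{-1}+H^{\mathsf T}H=A$. For a finite-valued function $m$ of $x^n$, define
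$$\mathcal I_m(A)=\tfrac1nI(x^n;m\,|\,y_A^n),\qquad E_m(A)=\frac1n\sum_{t=1}^n\mathbb E\,\mathrm{cov}\big(x(t)\,|\,m,y_A^n\big),$$
$$T_m(A)=E_m(A)^{-1}-A.$$
The statistic $H^{\mathsf T}y_A$ is sufficient for $x$, and its conditional law depends only on $A$. So these quantities depend on the observation only through $A$. This is the freedom behind a Sato-type argument: the observations of different decoders may be coupled as we please.

The following lemma is proved in Appendix A. Its first part is the variance-drop property used in [12].

**Lemma 1.** *For $K^{-1}\preceq A\preceq A'$,*
$$0\preceq T_m(A)\preceq T_m(A'), \tag{12}$$
$$\mathcal I_m(A)\ge\ell(A,T_m(A)), \tag{13}$$
$$\mathcal I_m(A)-\mathcal I_m(A')\ge\ell(A,T_m(A))-\ell(A',T_m(A)), \tag{14}$$
$$\mathcal I_m(A)-\mathcal I_m(A')\le\ell(A,T_m(A'))-\ell(A',T_m(A')). \tag{15}$$

The next lemma identifies when better side information does not change the cost of a layer.

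**Lemma 2.** *Let $A,A^\circ\succ0$ and $T,T'\succeq0$, and put $\Delta=(A+T)^{-1}-(A^\circ+T)^{-1}$. If $\Delta(T'-T)=0$, then*
$$\ell(A,T')-\ell(A,T)=\ell(A^\circ,T')-\ell(A^\circ,T),$$
$$(A+T')^{-1}-(A^\circ+T')^{-1}=\Delta.$$

*Proof.* By hypothesis,
$$J:=I+(A+T)^{-1}(T'-T)=I+(A^\circ+T)^{-1}(T'-T).$$
Thus $A+T'=(A+T)J$ and $A^\circ+T'=(A^\circ+T)J$. Taking determinants gives the first identity. Taking inverses shows that the left side of the second is $J^{-1}\Delta$. Finally, $(T'-T)\Delta=0$ gives $J\Delta=\Delta$. ∎

We can now compare two observations that are not ordered, by passing through one that is better than both.

**Lemma 3.** *Let $A,A'\succeq K^{-1}$, $0<\theta\le1$ and $T\succeq B\succeq0$. Suppose that*
$$\Lambda:=(A+T)^{-1}-\theta(A'+T)^{-1}\succeq0,\qquad\Lambda(T-B)=0.$$
*Then every $m$ with $T_m(A)\succeq B$ satisfies*
$$\mathcal I_m(A)-\theta\,\mathcal I_m(A')\ge\ell(A,T)-\theta\,\ell(A',T).$$

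*Proof.* Let $N=A'+T$ and $A^\circ=N/\theta-T$. Then $A^\circ\succeq A'$. Also $(A^\circ+T)^{-1}=(A+T)^{-1}-\Lambda$, so $A^\circ\succeq A$. By (14) and (1), and then Lemma 2,
$$\mathcal I_m(A)-\mathcal I_m(A^\circ)\ \ge\ \ell(A,B)-\ell(A^\circ,B)\ =\ \ell(A,T)-\ell(A^\circ,T). \tag{16}$$

Next put $T^\circ=T_m(A^\circ)$. By (13) and (15),
$$\begin{aligned}\mathcal I_m(A^\circ)-\theta\,\mathcal I_m(A')&=(1-\theta)\mathcal I_m(A^\circ)-\theta\big[\mathcal I_m(A')-\mathcal I_m(A^\circ)\big]\\&\ge\ell(A^\circ,T^\circ)-\theta\,\ell(A',T^\circ).\end{aligned}\tag{17}$$
Write $A'+T^\circ=N^{1/2}ZN^{1/2}$, where $Z$ has eigenvalues $\zeta_j>0$. Then
$$A^\circ+T^\circ=N^{1/2}\big(Z+(\theta^{-1}-1)I\big)N^{1/2}.$$
Up to terms not involving $T^\circ$, the right side of (17) is therefore
$$\tfrac12\sum_j\big[\log(\zeta_j+\theta^{-1}-1)-\theta\log\zeta_j\big].$$
The derivative of each summand has the sign of $(1-\theta)(\zeta_j-1)$. The sum is thus minimized at $Z=I$, that is, at $T^\circ=T$. Replacing $T^\circ$ by $T$ in (17) and adding (16) completes the proof. ∎

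The hypothesis on $m$ enters only in the first inequality of (16). If we know only that $T_m(A)\succeq B'$, where $A+B'\succ0$, the conclusion holds up to an error that is independent of the code and tends to zero as $B'\to B$.

### B. The Least Favorable Side Information

To keep all matrices nonsingular, we regularize (7). Let $f$ denote its objective. For $0<\epsilon<\nu_L$, let $\Phi_\epsilon$ be the minimum over $\mathcal T$ of
$$f_\epsilon=f-\epsilon\,\ell(A_L,T_L).$$
Appendix B shows that the minima exist and that $\Phi_\epsilon\to\Phi(\nu)$ as $\epsilon\to0$. Set $\nu_{L+1}=\epsilon$ and $A_{L+1}=A_L$.

**Lemma 4.** *Let $(T_k)$ minimize $f_\epsilon$. There exist $A_k^*\succeq A_k$, $k=1,\dots,L+1$, with $A_1^*=A_1$ and $A^*_{L+1}=A_L$, and matrices $\Lambda_k\succeq0$, such that for $k=1,\dots,L$,*
$$\ell(A_k^*,T_k)-\ell(A_k^*,T_{k-1})=\ell(A_k,T_k)-\ell(A_k,T_{k-1}), \tag{18}$$
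$$\nu_k(A_k^*+T_k)^{-1}-\nu_{k+1}(A_{k+1}^*+T_k)^{-1}=\Lambda_k,\qquad\Lambda_k(T_k-B_k)=0. \tag{19}$$

Equation (18) is the counterpart of the degradedness property in [13]. The extra observation given to decoder $k$ does not reduce the cost of its layer.

*Proof.* The objective is smooth. The constraints are linear matrix inequalities, and they hold strictly at $T_k=(c+k)I$ for large $c$. The Karush–Kuhn–Tucker (KKT) conditions are therefore necessary. They provide multipliers $\Lambda_1,\dots,\Lambda_L\succeq0$ and $\Gamma_1,\dots,\Gamma_{L-1}\succeq0$ such that, with $\Gamma_0=\Gamma_L=0$,
$$\nu_k(A_k+T_k)^{-1}-\nu_{k+1}(A_{k+1}+T_k)^{-1}=\Lambda_k+\Gamma_{k-1}-\Gamma_k,$$
$$\Lambda_k(T_k-B_k)=0,\qquad\Gamma_{k-1}(T_k-T_{k-1})=0.$$
For $k=1,\dots,L$, define
$$U_k=(A_k+T_k)^{-1}-\frac{\Gamma_{k-1}}{\nu_k},\qquad V_{k+1}=(A_{k+1}+T_k)^{-1}-\frac{\Gamma_k}{\nu_{k+1}}.$$
The stationarity condition reads
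$$\nu_kU_k=\nu_{k+1}V_{k+1}+\Lambda_k. \tag{20}$$
We have $V_{L+1}\succ0$. For $2\le k\le L$ we have $V_k\succeq U_k$, because $T_{k-1}\preceq T_k$. Backward induction in (20) now shows that every $U_k$ is positive definite.

Define $A_k^*=U_k^{-1}-T_k$ for $k\le L$. Since $U_k\preceq(A_k+T_k)^{-1}$, we have $A_k^*\succeq A_k$, with equality for $k=1$. Apply Lemma 2 with $A=A_k$, $A^\circ=A_k^*$, $T=T_k$, $T'=T_{k-1}$ and $\Delta=\Gamma_{k-1}/\nu_k$. This gives (18), and also
$$(A_k^*+T_{k-1})^{-1}=V_k,\qquad 2\le k\le L.$$
The last identity holds for $k=L+1$ by definition. Substituting into (20) gives (19). ∎

### C. Evaluation of the Bound: Proof of Theorem 1

Fix $\epsilon$ and the matrices of Lemma 4. Consider first a code that meets the rate and distortion requirements with $\eta=0$. Write $\mathcal I_k$ for $\mathcal I_m$ with $m=(m_1,\dots,m_k)$, and let $\mathcal I_0=0$. Then
$$R_k\ge\tfrac1nI\big(x^n;m_k\,\big|\,m_1,\dots,m_{k-1},y^n_{A_k^*}\big)=\mathcal I_k(A_k^*)-\mathcal I_{k-1}(A_k^*).$$
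We multiply by $\nu_k$, sum, and subtract the nonnegative term $\epsilon\,\mathcal I_L(A_L)$, obtaining
$$\sum_{k=1}^L\nu_kR_k\ge\sum_{k=1}^L\big[\nu_k\mathcal I_k(A_k^*)-\nu_{k+1}\mathcal I_k(A_{k+1}^*)\big].$$

For $m=(m_1,\dots,m_k)$, the distortion constraint gives $T_m(A_k)\succeq B_k$, and (12) then gives $T_m(A_k^*)\succeq B_k$. By (19), Lemma 3 applies to the $k$th bracket with $\theta=\nu_{k+1}/\nu_k$. Hence
$$\begin{aligned}\sum_k\nu_kR_k&\ge\sum_k\big[\nu_k\ell(A_k^*,T_k)-\nu_{k+1}\ell(A_{k+1}^*,T_k)\big]\\&=\sum_k\nu_k\big[\ell(A_k^*,T_k)-\ell(A_k^*,T_{k-1})\big]-\epsilon\,\ell(A_L,T_L)\\&=\Phi_\epsilon,\end{aligned}$$
where the last step uses (18).

For $\eta>0$, the distortion constraint gives $T_m(A_k^*)\succeq(D_k+\eta I)^{-1}-A_k$ instead. By the remark following Lemma 3, the bound changes by an amount that vanishes with $\eta$. Letting $\eta\to0$ and then $\epsilon\to0$ proves the theorem. ∎

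### D. The Wiretap Form: Proof of Theorem 2

For $L=2$ and $\nu=(1,1)$, the objective in (7) is
$$F(T_1,T_2)=\ell(A_1,T_1)+\ell(A_2,T_2)-\ell(A_2,T_1).$$
Let $A\succeq A_1,A_2$ and $(T_1,T_2)\in\mathcal T$. By (1),
$$\ell(A_1,T_1)-w_1\ge\ell(A,T_1)-\ell(A,B_1),$$
$$\ell(A_2,T_2)-\ell(A_2,T_1)\ge\ell(A,T_2)-\ell(A,T_1).$$
Adding these gives
$$F(T_1,T_2)\ge w_1+\ell(A,T_2)-\ell(A,B_1). \tag{21}$$
Now use $T_2\succeq B_2$ and put $S=A^{-1}$. Positive definite $S$ are dense in the constraint set of (8), so $\Phi(1,1)\ge w_1+C$.

For the reverse inequality, take the matrices of Lemma 4 and write $A^*=A_2^*$. Equation (19) with $k=1$ shows that $A^*\succeq A_1$, so $S=(A^*)^{-1}$ is feasible in (8). With Lemma 2, it also gives
$$\ell(A_1,T_1)-\ell(A^*,T_1)=w_1-\ell(A^*,B_1).$$
Combining this with (18),
$$\Phi_\epsilon=w_1-\ell(A^*,B_1)+\ell(A^*,T_2)-\epsilon\,\ell(A_2,T_2).$$

Let $A^\circ=(A_2+T_2)/\epsilon-T_2$. Equation (19) with $k=2$ and Lemma 2 give
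$$\ell(A^*,T_2)-\ell(A^*,B_2)=\ell(A^\circ,T_2)-\ell(A^\circ,B_2)\le\ell(A^\circ,T_2).$$
Let $\xi_j\in[0,1)$ be the eigenvalues of $(A_2+T_2)^{-1}T_2$. By concavity of the logarithm,
$$\ell(A^\circ,T_2)=-\tfrac12\sum_j\log(1-\epsilon\xi_j)\le-\tfrac\epsilon2\sum_j\log(1-\xi_j)=\epsilon\,\ell(A_2,T_2).$$
Therefore
$$\Phi_\epsilon\le w_1+\ell(A^*,B_2)-\ell(A^*,B_1)\le w_1+C,$$
and we let $\epsilon\to0$. ∎

## VI. Analysis in the High-Resolution Regime

We begin with the meaning of condition (9). It guarantees that every sufficiently fine common layer costs decoder 1 at least as much as it costs decoder 2.

**Lemma 5.** *If decoder 1 is the bottleneck beyond $\bar T$, then $\ell(A_2,T)\le\ell(A_1,T)$ for all $T\succeq\bar T$.*

*Proof.* Let $N=A_1+\bar T$, and let $G$ be the positive part of $N^{-1/2}(A_2-A_1)N^{-1/2}$. Then $\log|I+G|$ is the left side of (9), and $A_2-A_1\preceq N^{1/2}GN^{1/2}$. Since $A_1+T\succeq N$,
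$$\frac{|A_2+T|}{|A_1+T|}\le\big|I+(A_1+T)^{-1}N^{1/2}GN^{1/2}\big|\le|I+G|\le\frac{|A_2|}{|A_1|}.\qquad∎$$

### A. Proof of Theorem 3

*Converse.* Giving $m_1$ to decoder 2 produces a two-stage network with rates $(R_0+R_1,R_2)$. Theorem 1 with $\nu=(1+\mu,1)$ gives the weighted inequalities. Theorem 1 applied to decoder 2 alone gives $R_0+R_2\ge w_2$.

*Achievability.* Let $\mathcal S$ be the closed convex hull of the pairs $(p,q)$ satisfying
$$p\ge\ell(A_1,T_1),\qquad q\ge F(T_1,T_2) \tag{22}$$
for some $(T_1,T_2)\in\mathcal T$. Its supporting half-planes are $\mu p+q\ge\Phi(1+\mu,1)$ for $\mu\ge0$, together with $p\ge w_1$. The last follows from the others as $\mu\to\infty$, because $\Phi(1+\mu,1)\ge(1+\mu)w_1$.

Every triple in $\mathcal R^*$ thus has $(R_0+R_1,\ R_0+R_1+R_2)\in\mathcal S$. By time sharing and closure, it suffices to do the following for each $(T_1,T_2)\in\mathcal T$: find test channels for which (2) follows from (22) and $R_0+R_2\ge w_2$.

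For part (a), use $T_1,T_2$ with $T_c=T_1\succeq B_1$. Then $r_1=F(T_1,T_2)$ and $r_2=\ell(A_2,T_2)$, and Lemma 5 gives $r_2\le r_1$. When $R_1=0$, the condition $R_0+R_2\ge\ell(A_2,T_2)$ is implied by the sum-rate condition, as required. Since $F\ge\ell(A_1,T_1)$, a minimizer of $F$ shows that $(\Phi(1,1),0,0)$ is achievable. Theorems 1 and 2 then give $R_{\rm HB}=w_1+C$.

For part (b), keep $T_1$, replace $T_2$ by $B_2$, and choose
$$T_c=(A_2+T_1)\wedge(A_2+B_2)-A_2.$$
By (4), $T_c\preceq T_1,B_2$, and
$$(A_2+T_c)^{-1}\preceq(A_2+T_1)^{-1}+D_2\preceq(A_2+B_1)^{-1}+D_2.$$
So $T_c\succeq\bar T\succeq0$, with $\bar T$ as in (10), and the choice is admissible.

The original $T_2$ satisfies $T_2\succeq T_1,B_2$. Hence (5) and (6) give
$$\frac{|A_2+B_2|}{|A_2+T_c|}=\frac{|(A_2+T_1)\vee(A_2+B_2)|}{|A_2+T_1|}\le\frac{|A_2+T_2|}{|A_2+T_1|}.$$
The new test channels therefore have $r_1\le F(T_1,T_2)$, and Lemma 5 gives $r_2\le r_1$. The two individual conditions in (2) are now $R_0+R_1\ge\ell(A_1,T_1)$ and $R_0+R_2\ge w_2$, as required. ∎

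### B. Proof of Corollary 1

Suppose $\bar T\succeq(ad/\beta)I$. Since $A_2-A_1\preceq aI$, each eigenvalue in (9) is at most $1+\beta/d$. So (9) holds.

Let $b=\delta^{-1}-a=2a+2ad/\beta$. If $D_1\preceq\delta I$, then $B_1\succeq bI\succeq(ad/\beta)I$, and part (a) applies. If also $D_2\preceq\delta I$, then
$$(A_2+B_1)^{-1}+D_2\preceq(2/b)I.$$
The matrix (10) then satisfies $\bar T\succeq(b/2-a)I=(ad/\beta)I$, and part (b) applies. ∎

## VII. Analysis of the Closed-Form Approximation

We now prove Theorem 4. Write $P_k=D_k^{-1}$, so that
$$s_1=w_1+\tfrac12\log\frac{|P_1\vee P_2|}{|P_1+A_2|}.$$

*Converse.* The individual bounds follow from Theorem 1 applied to each decoder alone. For the sum rate, use (21) with $A=A_1+A_2$. Then $A+B_1=P_1+A_2$. Also $A+T_2\succeq P_1,P_2$, because $T_2\succeq B_1,B_2$. By (6), $F(T_1,T_2)\ge s_1$ throughout $\mathcal T$, so
$$R_0+R_1+R_2\ge\Phi(1,1)\ge s_1.$$
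Exchanging the decoders gives the bound $s_2$.

*Achievability.* In (2), choose $T_k=P_k$ and $T_c=P_1\wedge P_2$. This is admissible by (4), and $\ell(A_k,T_k)=w_k+g_k$. From (3),
$$r_1=w_1+g_1+g_2+\tfrac12\log\frac{|P_2|}{|A_2+T_c|}.$$
Since $T_c^{-1}\succeq D_1$, and by (5),
$$|A_2+T_c|\ge|T_c|\,|I+D_1A_2|=\frac{|P_2|\,|P_1+A_2|}{|P_1\vee P_2|}.$$
Hence $r_1\le s_1+g_1+g_2$. By symmetry, $r_2\le s_2+g_1+g_2$. Both shifted triples in the theorem therefore satisfy (2). ∎

## VIII. Concluding Remarks

The least favorable observation that yields the capacity of the multi-antenna wiretap channel has a direct counterpart in source coding. It removes degradedness from the converse for any number of decoders. For two decoders with unequal conditional entropies, it gives the exact Heegard–Berger function and the exact Gray–Wyner region at high resolution.

We have not determined the exact region at all distortions. Outside the conditions of Theorem 3, and in particular for nondegraded sources with $|\Sigma_1|=|\Sigma_2|$, our characterization is only the approximate one of Theorem 4. The difficulty is visible in (3). Theorem 1 shows that no code can improve on the minimum of $r_1$ or on that of $r_2$, but the two minima may call for different common layers.

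For three or more decoders, successive Wyner–Ziv coding attains Theorem 1 whenever, at a minimizer of (7), each layer costs its own decoder at least as much as it costs every later one. It would be useful to have explicit conditions for this, in the spirit of (9).

## Appendix A: Proof of Lemma 1

By the maximum-entropy bound and concavity of the log-determinant,
$$h(x^n|m,y_A^n)\le\tfrac n2\log|2\pi eE_m(A)|.$$
The left side is finite because $m$ takes finitely many values, so $E_m(A)\succ0$. Subtracting from $h(x^n|y_A^n)=\frac n2\log|2\pi eA^{-1}|$ gives (13). Also $E_m(A)\preceq A^{-1}$, so $T_m(A)\succeq0$.

Let $G=(A'-A)^{1/2}$ and $v(t)=Gx(t)+z'(t)$, where $z'$ is fresh standard Gaussian noise. The pair $(y_A,v)$ is an observation with precision $A'$. Let $\hat x(t)=\mathbb E[x(t)|m,y_A^n]$. For a fixed matrix $W$, the estimate $\hat x(t)+W(v(t)-G\hat x(t))$ has average error covariance
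$$(I-WG)E_m(A)(I-WG)^{\mathsf T}+WW^{\mathsf T}.$$
For $W=(E_m(A)^{-1}+G^2)^{-1}G$, this equals $(E_m(A)^{-1}+G^2)^{-1}$. Thus $E_m(A')\preceq(A'+T_m(A))^{-1}$, which completes (12).

For (14) and (15), we use the identity of Guo, Shamai and Verdú [23]. If $u$ has finite second moments and $z$ is an independent standard Gaussian vector, then
$$I(u;u+z)=\tfrac12\int_0^1\mathbb E\big\|u-\mathbb E[u\,|\sqrt\tau\,u+z]\big\|^2d\tau.$$
Apply this to $u=(Gx(t))_{t\le n}$, conditionally on $(m,y_A^n)$. With $A_\tau=A+\tau G^2$,
$$\tfrac1nI(x^n;v^n|m,y_A^n)=\tfrac12\int_0^1\operatorname{tr}\big(G^2E_m(A_\tau)\big)\,d\tau.$$
By (12),
$$(A_\tau+T_m(A'))^{-1}\preceq E_m(A_\tau)\preceq(A_\tau+T_m(A))^{-1}.$$
For fixed $T$,
$$\int_0^1\operatorname{tr}\big(G^2(A_\tau+T)^{-1}\big)\,d\tau=\log\frac{|A'+T|}{|A+T|}.$$
Finally, the chain rule gives
$$\mathcal I_m(A)-\mathcal I_m(A')=\tfrac12\log\frac{|A'|}{|A|}-\tfrac1nI(x^n;v^n|m,y_A^n).$$
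Combining the last four displays yields (14) and (15). ∎

## Appendix B: The Regularized Problem

If $A\preceq\alpha A'$ and $A'\preceq\alpha A$ for some $\alpha\ge1$, then $|\ell(A,T)-\ell(A',T)|\le d\log\alpha$ for all $T\succeq0$. Each bracket in (7) is nonnegative and $\nu_k\ge\nu_L$. Hence, for a constant $c$ depending only on the $A_k$,
$$f\ge\nu_L\sum_{k=1}^L\big[\ell(A_k,T_k)-\ell(A_k,T_{k-1})\big]\ge\nu_L\big[\ell(A_L,T_L)-c\big].$$
For $0\le\epsilon<\nu_L$, it follows that
$$f_\epsilon\ge(\nu_L-\epsilon)\,\ell(A_L,T_L)-\nu_Lc.$$
Since $0\preceq T_k\preceq T_L$, the sublevel sets of $f_\epsilon$ in $\mathcal T$ are compact, and the minima exist. The same bound gives
$$(1-\epsilon/\nu_L)f-\epsilon c\le f_\epsilon\le f,$$
so $\Phi_\epsilon\to\Phi(\nu)$. ∎

## References

[1] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 22, 1976.

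[2] C. Heegard and T. Berger, "Rate distortion when side information may be absent," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[3] Y. Steinberg and N. Merhav, "On successive refinement for the Wyner–Ziv problem," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[4] C. Tian and S. N. Diggavi, "On multistage successive refinement for Wyner–Ziv source coding with degraded side informations," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[5] C. Tian and S. N. Diggavi, "Side-information scalable source coding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[6] R. M. Gray and A. D. Wyner, "Source coding for a simple network," *Bell Syst. Tech. J.*, vol. 53, 1974.

[7] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[8] M. Benammar and A. Zaidi, "Rate-distortion region of a Gray–Wyner model with side information," arXiv:1701.03612.

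[9] R. Timo, T. J. Oechtering, and M. Wigger, "Source coding problems with conditionally less noisy side information," arXiv:1212.2396.

[10] S. Watanabe, "The rate-distortion function for product of two sources with side-information at decoders," arXiv:1105.2864.

[11] Y. Xu, X. Guang, J. Lu, and J. Chen, "Vector Gaussian successive refinement with degraded side information," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[12] S. Unal and A. B. Wagner, "Vector Gaussian rate-distortion with variable side information," arXiv:1612.03455.

[13] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas II: The MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[14] F. Oggier and B. Hassibi, "The secrecy capacity of the MIMO wiretap channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[15] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

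[16] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[17] T. Liu and S. Shamai, "A note on the secrecy capacity of the multiple-antenna wiretap channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[18] E. Ekrem and S. Ulukus, "Secure lossy transmission of vector Gaussian sources," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[19] T. Liu and P. Viswanath, "An extremal inequality motivated by multiterminal information-theoretic problems," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[20] J. Wang and J. Chen, "Vector Gaussian two-terminal source coding," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[21] R. Bustin, R. Liu, H. V. Poor, and S. Shamai, "An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel," *EURASIP J. Wireless Commun. Netw.*, 2009.

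[22] A. D. Wyner, "The rate-distortion function for source coding with side information at the decoder—II: General sources," *Inform. Control*, vol. 38, 1978.

[23] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
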